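\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\begin{document}

\title{Classification and ordering of quasi-exactly solvable quasinormal modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all real non-periodic potentials which are quasi-exactly, but not
exactly, solvable through the $sl(2)$ algebra and have a quasinormal mode among
their algebraic states. There are exactly four families. For the family
discovered by Cho and Ho we prove, for all values of the parameters, that the
algebraic modes are precisely the least damped ones: a complex stationary point
of the potential separates them from the infinitely many other modes. For a
hyperbolic family we prove that the fundamental mode is always algebraic. All
four families extend to any number $N$ of interacting particles, giving
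quasi-exactly solvable quasinormal modes based on $sl(N+1)$.
\end{abstract}

\maketitle

{\bf Introduction.--}~~A disturbed black hole or compact star settles down
through damped oscillations, its quasinormal modes (QNM) \cite{QNM}. They are
selected by the condition that no wave comes in through the boundaries, which
makes their frequencies complex. The least damped modes matter most, since they
outlive the others.

Few potentials have QNMs that are known in closed form. More can be found among
the quasi-exactly solvable (QES) systems, in which a finite part of the
spectrum comes from a finite matrix \cite{Tur,GKO,Ush}. For bound states, one
learns which levels these are by counting nodes. This tool is not available for
QNMs, whose wave functions are complex.

Cho and Ho \cite{ChoHo,HoCho} made some parameters of the five non-periodic
$sl(2)$ systems complex in such a way that the potential stays real. They
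obtained one QES potential and four exactly solvable ones with QNMs. In the
examples they computed, every metastable state found by the WKB method was a
QES state \cite{ChoHo}. They also asked for models based on higher Lie algebras
and in higher dimensions. Ho \cite{Ho} later rederived and organized these
models by the prepotential method, and added QES models of the Scarf~II and
generalized P\"oschl-Teller types. To our knowledge, the place of the algebraic
modes in the full QNM spectrum has not been established for any of these QES
potentials.

In this paper we first give the complete list of QES potentials with QNMs,
allowing even the change of variable to be complex (Result~1). We then prove
that the algebraic modes of the Cho-Ho potential are exactly its least damped
modes, and that they include all its metastable states (Result~2). A weaker
ordering is proved for a hyperbolic family (Result~3). Finally we construct
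$N$-dimensional models based on $sl(N+1)$ (Result~4).

{\bf QES Theory.--}~~Let $H=-\partial_x^2+V(x)$ with $V$ real. The time
dependence is $e^{-iEt}$, and we call $\gamma=-\im E$ the damping. Suppose that
on some interval the substitution $\psi=\mu(x)\chi(z(x))$, with smooth complex
functions $\mu\neq0$ and $z$, $z'\neq0$, turns $H$ into
\begin{equation}
H_g=\mu^{-1}H\mu=\sum C_{ab}J^aJ^b+\sum C_aJ^a+C
=-P(z)\partial_z^2-Q(z)\partial_z+R(z)~. \label{Hg}
\end{equation}
Here $J^+=z^2\partial_z-nz$, $J^0=z\partial_z-n/2$, $J^-=\partial_z$, $n\geq0$
is an integer, and all the constants are complex. $H_g$ preserves the
polynomials of degree at most $n$. An eigenfunction is called {\it algebraic}
if $\chi$ is such a polynomial. With $W=\mu'/\mu$, Eq.~(\ref{Hg}) means
\begin{equation}
z'^2=P(z)~,\qquad 2Wz'=Q(z)-\tfrac12P'(z)~,\qquad V=W^2+W'+R(z)~. \label{match}
\end{equation}
Thus $V$ is a rational function of $z$. It continues to a meromorphic function
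of $x$, with $V(\bar x)=\overline{V(x)}$. The physical interval is a maximal
real interval free of poles.

As in \cite{ChoHo,HoCho}, we assume that $V$ has no real period. Then every
period $T$ is imaginary, because $T+\bar T$ is also a period. Complex M\"obius
maps of $z$, together with a change of $\mu$, preserve the form (\ref{Hg}) and
its polynomial space, and act on $P$ as on a binary quartic \cite{GKO}. If $P$
has four distinct roots on the Riemann sphere, $V$ is elliptic, which is
excluded. Otherwise we send a multiple root to infinity and obtain $P=1$, $4z$,
$\kappa^2z^2$ or $\kappa^2(z^2-1)$. In the last two cases $2\pi i/\kappa$ is a
period, so $\kappa$ is real, and we scale it to 1.

For these $P$, the operator $P\partial_z^2$ is itself quadratic in $J^0$ and
$J^-$. The rest of $H_g$ is of first order, and is therefore a linear
combination of the $J^a$ and 1. So $Q$ is an arbitrary quadratic, and
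$R=nQ_2z+{\rm const}$, where $Q_2$ is the coefficient of $z^2$ in $Q$. Put
$y=x-x_0$ with $x_0$ complex. For $Q_2\neq0$, Eq.~(\ref{match}) gives the
following cases, up to a constant in $V$:
\begin{align*}
{\rm (a)}\quad &z=y~,\qquad \mu=e^{ay^3/3+cy}~,\\
 &V=a^2y^4+2acy^2+2(n+1)ay~;\\
{\rm (b)}\quad &z=y^2~,\qquad \mu=y^pe^{ay^4/4+cy^2/2}~,\\
 &V=a^2y^6+2acy^4+[c^2+a(2p+4n+3)]y^2+p(p-1)y^{-2}~;\\
{\rm (c)}\quad &z=e^x~,\qquad \mu=\exp(ae^x+cx-de^{-x})~,\\
 &V=a^2e^{2x}+a(2c+2n+1)e^x+d(2c-1)e^{-x}+d^2e^{-2x}~;\\
{\rm (d)}\quad &z=\cosh y~,\qquad \mu=e^{a\cosh y}\sinh^p(y/2)\cosh^q(y/2)~,\\
 &V=a^2\sinh^2y+a(p+q+2n+1)\cosh y
 +\frac{p(p-1)}{4\sinh^2(y/2)}-\frac{q(q-1)}{4\cosh^2(y/2)}~.
\end{align*}
All parameters are complex, and $a\neq0$. If $Q_2=0$, or if $d=0$ in (c), $V$
is an exactly solvable potential of oscillator, Morse, Scarf~II or
P\"oschl-Teller form. We call the other potentials {\it properly QES}. In cases
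(c) and (d) one has
\begin{equation}
H_g=-P\partial_z^2-(2az^2+Q_1z+Q_0)\partial_z+2anz-e_0~, \label{h}
\end{equation}
where
\begin{align*}
{\rm (c)}\quad &P=z^2, &&Q_1=2c+1, &&Q_0=2d, &&e_0=c^2+2ad~;\\
{\rm (d)}\quad &P=z^2-1, &&Q_1=p+q+1, &&Q_0=p-q-2a,
 &&e_0=a(p-q)+\tfrac14(p+q)^2~.
\end{align*}
These identities also hold when $n$ is not an integer.

A properly QES potential tends to $+\infty$ or $-\infty$ at each infinite end.
By a QNM we mean a non-zero solution of $H\psi=E\psi$, with $E$ not real, such
that
\begin{enumerate}
\item[(i)] $\psi\to0$ at an infinite end where $V\to+\infty$;
\item[(ii)] $\psi'/\psi\sim\pm i\sqrt{-V}$ at an end $x\to\pm\infty$ where
$V\to-\infty$;
\item[(iii)] $\psi=x^sf(x^2)$ at a pole, which we place at $x=0$ with the
interval to its right. Here $f$ is analytic, $f(0)\neq0$, and $s$ is a fixed
root of the indicial equation with $\re s>-1/2$ and $\im s\leq0$.
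\end{enumerate}
The current $j=\im(\bar\psi\psi')$ obeys
\begin{equation}
j'=\gamma|\psi|^2~. \label{flux}
\end{equation}
Condition (iii) says that $\psi$ is square integrable at the pole and that no
current comes out of it. Since $s(s-1)$ is real, there are two possibilities.
Either $s$ is real and $j(0)=0$, so that the wall reflects. Or $s=1/2-i\tau$
with $\tau>0$ and $j(0)=-\tau|f(0)|^2$, so that the wall absorbs, as in the
fall to the centre \cite{Fall}. An algebraic state obeying (i) decays faster
than exponentially, and its current vanishes at that end. By Eq.~(\ref{flux}),
an algebraic QNM therefore needs an end of type (ii) or an absorbing wall.

{\bf QES QNM.--}~~We can now state the classification.

{\it Result 1. Let $V$ be real, non-periodic and properly QES, and let one of
its algebraic eigenfunctions be a QNM. Up to a real affine change of $x$ and a
real additive constant, $V$ is one of}
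\begin{align}
V_{\rm I}&=-b^2e^{2x}-2(n+1)de^{-x}+d^2e^{-2x}~, \label{VI}\\
V_{\rm II}&=-b^2\sinh^2x+\frac{p(p-1)}{4\sinh^2(x/2)}
 -\frac{(p+2n+1)(p+2n+2)}{4\cosh^2(x/2)}~,\\
V_{\rm III}&=-b^2\sinh^2x+b\tau\cosh x-\frac{\tau^2+1/4}{4\sinh^2(x/2)}
 -\frac{(2n+3/2)(2n+5/2)}{4\cosh^2(x/2)}~,\\
V_{\rm IV}&=b^2\sinh^2x-2(n+1)b\cosh x-\frac{\tau^2+1/4}{\sinh^2x}~, \label{VIV}
\end{align}
{\it with $b,d,\tau>0$, $p>-1/2$ and $n=0,1,2,\ldots$ Conversely, with the
parameters in Table~\ref{tab}, every algebraic eigenfunction of these
potentials is a QNM. The mean damping of the $n+1$ algebraic eigenvalues,
counted with multiplicity, is the number $\bar\gamma(n)$ in the table.}

\begin{table}[h]
\caption{\label{tab}The four families. In II--IV, $x_0=0$ and the exponent at
the origin is $s=p$.}
\begin{ruledtabular}
\begin{tabular}{lcll}
Family & Case & Parameters & $\bar\gamma(n)$\\ \hline
I & (c) & $a=ib$,~ $c=-n-\frac12$ & $2bd$\\
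II & (d) & $a=ib$,~ $q=-p-2n-1$ & $b(2p+2n+1)$\\
III & (d) & $a=ib$,~ $p=\frac12-i\tau$,~ $q=-2n-\frac32$ & $(n+1)(2b+\tau/2)$\\
IV & (d) & $a=-b$,~ $p=\frac12-i\tau$,~ $q=\frac12+i\tau$ & $2b\tau$
\end{tabular}
\end{ruledtabular}
\end{table}

The converse and the mean damping are the case $N=1$ of Result~4, which is
proved independently below. To see that the list is complete, we impose the
reality of $V$ in each case.

In case (a), the coefficients of $x^4$ and $x^3$ show that $a^2$ and $x_0$ are
real. The linear term then makes $a$ real. Both ends are of type (i), and there
is no algebraic QNM.

In case (b), $a^2$ and $x_0$ are real for the same reason, so all four
coefficients of $V$ are real. If $a$ is real, so are $c$ and $p$. Then infinity
is of type (i) and the origin cannot absorb. If $a$ is imaginary, so is $c$,
and the $y^2$ term gives $\re p=-2n-3/2$. The exponent of $\psi$ at the pole is
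$p+2\ell$ with $0\leq\ell\leq n$, which violates (iii).

In case (c), the numbers $a^2$, $d^2$, $a(2c+2n+1)$ and $d(2c-1)$ are real. If
$a$ and $d$ are both real, both ends are of type (i). If both are imaginary,
$\re c$ must equal both $-n-1/2$ and $1/2$, which is impossible. The reflection
$x\to-x$ sends $(a,c,d)$ to $(-d,-c-n,-a)$, so we may take $a=ib$ with $b$ and
$d$ real. Then $c=-n-1/2$, and (i) and (ii) give $d>0$ and $b>0$. This is
family~I.

In case (d), suppose first that $p,q\in\{0,1\}$, so that $V$ has no poles. Then
$p+q+2n+1>0$, and the coefficients of $e^{\pm x}$ show that $ae^{\mp x_0}$ are
real. Both ends are then of type (i). For all other $p,q$ the poles of $V$ form
the set $x_0+2\pi i\mathbb Z$, or $x_0+i\pi+2\pi i\mathbb Z$, or their union.
This set is invariant under conjugation, so $\im x_0$ is a multiple of $\pi/2$.
A shift of $y$ by $i\pi$ only exchanges $p$ with $q$ and $a$ with $-a$. We are
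left with $y=x+i\pi/2$ and $y=x$.

For $y=x+i\pi/2$ we have $z=i\sinh x$. The potential is smooth on the line and
behaves as $-a^2\cosh^2x$. If $a$ is imaginary, both ends are of type (i). If
$a$ is real, $\psi'/\psi\sim ia\cosh x$ at both ends, and (ii) fails at one of
them.

For $y=x$, the numbers $a^2$, $a(p+q+2n+1)$, $p(p-1)$ and $q(q-1)$ are real. If
$\chi$ has a zero of order $\ell$ at $z=1$, we replace $(p,n)$ by
$(p+2\ell,n-\ell)$. This does not change $V$, since $p+2\ell$ must also solve
the indicial equation. So we may assume $s=p$, and either $p>-1/2$ or
$p=1/2-i\tau$. If $a=ib$, then $b>0$ by (ii), and $\re q=-2n-1-\re p$. This is
different from $1/2$, so $q$ is real, and we get families II and III. If $a$ is
real, then $a=-b<0$ by (i), and the wall must absorb. Since $p+q$ is real,
$\im q=\tau$, and hence $q=1/2+i\tau$. This is family~IV, and the list is
complete.

Family I is the potential of \cite{ChoHo,HoCho}, whose $b$ and $d$ are twice
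ours at unit scale. Families II--IV are of generalized P\"oschl-Teller type. A
QES model of this type was given by Ho \cite{Ho}, and we claim no priority for
it. What Result~1 adds is that this type has exactly three families, two of
them with an absorbing wall, and that there is nothing else. In particular, the
Scarf~II type is absent when (ii) is required at both ends. Its algebraic waves
enter on one side and leave on the other, like the total transmission modes of
\cite{TTM}.

For $p=0$ or 1, $V_{\rm II}$ is smooth on the whole line, and its algebraic
modes are outgoing at both ends. They are even for $p=0$ and odd for $p=1$. The
simplest is $\psi=e^{ib\cosh x}/\cosh(x/2)$, with $E=-1/4-ib$.

{\bf Least damped modes.--}~~We turn to the full QNM spectrum of $V_{\rm I}$.
Define
\begin{align}
U(w)&=-b^2w^2-2i(n+1)bw+d^2w^{-2}~,\\
F(r,\theta)&=-\im U(re^{i\theta})
 =\left(b^2r^2+\frac{d^2}{r^2}\right)\sin2\theta+2(n+1)br\cos\theta~,\\
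\gamma_*&=\min_{r>0}\,\max_\theta F(r,\theta)~.
\end{align}
Note that $U(w)=V_{\rm I}(x)$ when $w=-i(d/b)e^{-x}$.

{\it Result 2. For all $n\geq0$ and $b,d>0$, every algebraic QNM of $V_{\rm I}$
has $\gamma<\gamma_*$. There are infinitely many other QNMs, and each of them
has $\gamma>\gamma_*$ and $\re E>0$. The threshold is
$\gamma_*=-\im U(w_*)$, where $w_*$ is a root of}
\begin{equation}
b^2w^4+i(n+1)bw^3+d^2=0 \label{quartic}
\end{equation}
{\it in the open first quadrant.}

We shall show that the damping is an average of $F$ over a circle for an
algebraic mode, and over a ray for any other mode. The circle and the ray can
be chosen to cross at a saddle point of $F$.

We begin with the saddle point. For $0<\theta<\pi/2$ we have
$\partial_r^2F>0$, and $F\to\infty$ as $r\to0$ or $\infty$. So $F$ has a unique
minimum at some $r(\theta)$, which depends smoothly on $\theta$. The minimum
value is positive. It tends to zero as $\theta\to0$ (take $r=\theta^{1/3}$) and
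as $\theta\to\pi/2$ (take $r=1$). It is therefore largest at an interior
$\theta_*$, and both derivatives of $F$ vanish at $(r_*,\theta_*)$, where
$r_*=r(\theta_*)$. This means $U'(w_*)=0$ for $w_*=r_*e^{i\theta_*}$, which is
Eq.~(\ref{quartic}).

Now $F$ is concave in $\theta$ on $[0,\pi/2]$. Also, $F$ does not decrease when
$\cos\theta$ and $\sin\theta$ are replaced by their absolute values. Hence any
stationary point in the open first quadrant satisfies
\begin{equation}
F(r_*,\theta)\leq F(r_*,\theta_*)\leq F(r,\theta_*)
\qquad\mbox{for all $r>0$ and all real $\theta$}~. \label{saddle}
\end{equation}
It follows that $F(r_*,\theta_*)=\gamma_*$.

An algebraic mode is $\psi=\exp[ibe^x-(n+\frac12)x-de^{-x}]\chi(e^x)$. It is
entire, and changes sign under $x\to x+2\pi i$. On the vertical line $x=\xi+it$
it obeys $\partial_t^2\psi+V_{\rm I}\psi=E\psi$. Multiply by $\bar\psi$ and
integrate over $0\leq t\leq2\pi$. The boundary terms cancel and the derivative
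term is real, so
\begin{equation}
\gamma\int_0^{2\pi}|\psi|^2dt
=-\int_0^{2\pi}\im V_{\rm I}(\xi+it)\,|\psi|^2dt~.
\end{equation}
Choose $\xi$ so that $(d/b)e^{-\xi}=r_*$. Then $\gamma$ is an average of
$F(r_*,\theta)$ over $\theta$. This function is not constant, and $\psi$ has
only isolated zeros. Eq.~(\ref{saddle}) gives $\gamma<\gamma_*$.

For the other modes we need a standard theorem (Ref.~\cite{Olver}, Chap.~7,
Sec.~2). Let $\chi''+f\chi'+h\chi=0$, where $f=f_0+f_1/z+\cdots$ and
$h=h_1/z+\cdots$ are analytic at infinity and $f_0\neq0$. Put
$\sigma=-h_1/f_0$. Then there are solutions such that, as $z\to\infty$,
\begin{equation}
\begin{aligned}
\chi_1&=z^\sigma[1+O(1/z)]~, &&|\arg(-f_0z)|\leq\pi~,\\
\chi_2&=e^{-f_0z}z^{-f_1-\sigma}[1+O(1/z)]~,\quad &&|\arg(f_0z)|\leq\pi~.
\end{aligned} \label{asym}
\end{equation}
By Cauchy's estimates these relations may be differentiated inside the sectors.

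Let $\psi=\mu\chi$ be any QNM, so that $H_g\chi=E\chi$. At $z=\infty$ we have
$f_0=2ib$, $f_1=-2n$ and $\sigma=n$. On the real axis $\mu\chi_1$ and
$\mu\chi_2$ behave as $z^{-1/2}e^{\pm ibz}$, and (ii) selects $\chi_1$. At
$z=0$ we use the variable $1/z$, for which $f_0=-2d$ and $\sigma=0$. There
$\mu\chi_2$ is unbounded, and (i) again selects $\chi_1$. So throughout
$0\leq\arg z\leq\pi/2$, $\chi$ and its derivatives grow at most like powers of
$z$ and $1/z$.

If the mode is not algebraic, $\eta=\partial_z^{n+1}\chi$ is not identically
zero. Passing to $\eta$ is a Darboux transformation that removes the algebraic
sector, a step used by Eremenko and Gabrielov for the QES quartic \cite{EG}.
Differentiate $H_g\chi=E\chi$ exactly $n+1$ times. The two terms in
$\partial_z^n\chi$, with coefficients $\mp2an(n+1)$, cancel. What remains is
\begin{equation}
-z^2\eta''-(2az^2+2z+2d)\eta'-\left[2a(n+2)z+\tfrac14+2ad\right]\eta=E\eta~.
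\label{eta}
\end{equation}
This is Eq.~(\ref{h}) with $c$ replaced by $1/2$ and $n$ by $-n-2$. By the
formulas of case (c),
\begin{equation}
\phi=z^{1/2}e^{ibz-d/z}\eta \qquad\mbox{obeys}\qquad
-\partial_x^2\phi+U(e^x)\phi=E\phi~.
\end{equation}
On a horizontal line $x=\xi+i\theta$ with $0<\theta<\pi/2$, $\phi$ and $\phi'$
decay faster than exponentially at both ends. Hence
\begin{equation}
E\int_{-\infty}^\infty|\phi|^2d\xi=\int_{-\infty}^\infty
\left[|\phi'|^2+U(e^{\xi+i\theta})|\phi|^2\right]d\xi~. \label{ray}
\end{equation}
For $\theta=\theta_*$, the imaginary part shows that $\gamma$ is an average of
$F(r,\theta_*)$ over $r$. Eq.~(\ref{saddle}) gives $\gamma>\gamma_*$. For
$\theta=\pi/4$ we have $\re U=\sqrt2(n+1)be^\xi>0$, so $\re E>0$.

It remains to show that there are infinitely many such modes. Define
$K=-\partial_\xi^2+U(e^{\xi+i\pi/4})$ on $L^2(\mathbb R)$ by its quadratic
form. The form of $e^{i\pi/4}K$ is bounded and coercive relative to that of
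$K_0=-\partial_\xi^2+\cosh2\xi$. So $K^{-1}=K_0^{-1/2}BK_0^{-1/2}$ with $B$
bounded, and $K^{-1}$ is of trace class because $K_0^{-1}$ is. Also
$\im K^{-1}\geq0$, since $F(r,\pi/4)>0$. By Lidskii's theorem, a trace-class
operator with non-negative imaginary part has a complete set of root vectors
(Ref.~\cite{GK}, Chap.~V, Sec.~2). As $K^{-1}$ is injective, $K$ has infinitely
many eigenvalues.

Each eigenfunction of $K$ gives a solution $\eta$ of Eq.~(\ref{eta}) which is
of type $\chi_1$ at both ends. Eq.~(\ref{ray}) then gives $\gamma>\gamma_*$, so
$E$ is not an algebraic eigenvalue. Thus $\partial_z^{n+1}$ is injective on the
solutions of $H_g\chi=E\chi$. It maps both the solution obeying (i) and the
solution obeying (ii) to multiples of $\eta$. These two solutions are therefore
proportional, and define a QNM. This proves Result~2.

At a real stationary point one finds $V_{\rm I}=-2b^2e^{2x}-(n+1)de^{-x}<0$. A
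mode with $\re E$ below the top of the barrier thus has $\re E<0$, and must be
algebraic. The observation on metastable states in \cite{ChoHo} therefore holds
for all $n$, $b$ and $d$.

{\bf Hyperbolic potential.--}~~Next we consider $V_{\rm II}$ on $x>0$ with
$s=p$. For $p=0$ and 1 this means the even and the odd modes on the line,
respectively.

{\it Result 3. Every non-algebraic QNM of $V_{\rm II}$ has $\re E\geq0$ and}
\begin{equation}
\gamma>b(2p+4n+5)=\bar\gamma(n)+2(n+2)b~. \label{gap}
\end{equation}
{\it In particular, the least damped mode is algebraic for all $b>0$. If
$16b^2\geq n^2(n+p-\frac12)(2n+p+\frac12)$, every algebraic mode is less damped
than every other mode.}

We use an expansion in Laguerre polynomials, of the kind introduced by
Hylleraas for the two-centre problem (see \cite{Leaver}). Put
$\alpha=p-1/2>-1$ and $t=-2ib(z-1)$. Eq.~(\ref{h}) becomes
\begin{equation}
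H_g=-ib(4\Lambda+2p+1)-t^2\partial_t^2+(t^2+2nt)\partial_t-nt
-\left(n+\tfrac12\right)^2~,
\end{equation}
where $\Lambda=-t\partial_t^2-(\alpha+1-t)\partial_t$. The polynomials
$L_k=L_k^{(\alpha)}(t)$, with $L_{-1}=0$, obey
\begin{gather*}
\Lambda L_k=kL_k~,\qquad tL_k'=kL_k-(k+\alpha)L_{k-1}~,\\
tL_k=-(k+1)L_{k+1}+(2k+\alpha+1)L_k-(k+\alpha)L_{k-1}~.
\end{gather*}
These give
\begin{equation}
H_gL_k=(n-k)(k+1)L_{k+1}+[D_k-ib(4k+2p+1)]L_k
-(k+\alpha)(k+n+\alpha+1)L_{k-1}~, \label{three}
\end{equation}
where
\begin{equation}
D_k=A_k+C_k-\tfrac14~,\qquad A_k=(k+1)(k+\alpha+1)~,\qquad
C_k=(k-n-1)(k+n+\alpha+1)~.
\end{equation}

For a QNM, $\chi$ is analytic at $z=1$ by (iii). At infinity Eq.~(\ref{asym})
applies with the same $f_0$, $f_1$ and $\sigma$ as before, and (ii) selects
$\chi_1$. So on the ray $z=1+it/2b$, $t\geq0$, $\chi$ is smooth and all its
derivatives are polynomially bounded. Let $c_k$ be its Laguerre coefficients.
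Integration by parts with the weight $t^\alpha e^{-t}$ produces no boundary
terms. Applied to $\Lambda^m\chi$, it shows that $c_k$ decreases faster than
any power of $k$. Applied to $H_g\chi$, it shows that Eq.~(\ref{three}) may be
used term by term:
\begin{equation}
Ec_k=k(n+1-k)c_{k-1}+[D_k-ib(4k+2p+1)]c_k
-(k+\alpha+1)(k+n+\alpha+2)c_{k+1}~.
\end{equation}

The equations with $k>n$ do not involve $c_0,\ldots,c_n$. For $k>n$ put
$u_k=\rho_kc_k$, where $\rho_{n+1}=1$ and
\[
\frac{\rho_{k+1}}{\rho_k}
=\left[\frac{(k+\alpha+1)(k+n+\alpha+2)}{(k+1)(k-n)}\right]^{1/2}~.
\]
This ratio is $1+O(1/k)$, so $u_k$ still decreases faster than any power. For a
non-algebraic mode $u\neq0$, and
\begin{equation}
Eu_k=D_ku_k-\sqrt{A_{k-1}C_k}\,u_{k-1}-\sqrt{A_kC_{k+1}}\,u_{k+1}
-ib(4k+2p+1)u_k~. \label{jacobi}
\end{equation}
The first three terms define a real symmetric matrix $M$. Multiplying by
$\bar u_k$ and summing over $k>n$, we obtain
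\begin{equation}
\gamma\sum|u_k|^2=b\sum(4k+2p+1)|u_k|^2~,\qquad
\re E\sum|u_k|^2=\langle u,Mu\rangle~.
\end{equation}
The first relation gives Eq.~(\ref{gap}). The inequality is strict, because
Eq.~(\ref{jacobi}) at $k=n+2$ forbids a solution supported on $k=n+1$. Some
algebraic mode has $\gamma\leq\bar\gamma(n)$, so the least damped mode is
algebraic.

With the index $k-n-1$, $M$ is the Jacobi matrix of the continuous dual Hahn
polynomials with parameters $(\frac12,\,n+\frac32,\,n+\alpha+\frac32)$. For
positive parameters these polynomials are orthogonal with respect to a positive
measure on $(0,\infty)$ (Ref.~\cite{KLS}, Sec.~9.3). So
$\langle u,Mu\rangle\geq0$ for finite sequences, and by truncation for rapidly
decreasing ones. Hence $\re E\geq0$.

Finally, in the block $k\leq n$ the products $A_kC_{k+1}$, $k<n$, are negative.
A diagonal rescaling makes the block symmetric, with off-diagonal entries
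$i|A_kC_{k+1}|^{1/2}$. Here
$|A_kC_{k+1}|\leq(n-k)(k+1)(n+\alpha)(2n+\alpha+1)$. The symmetric matrix with
off-diagonal entries $\sqrt{(n-k)(k+1)}$ is twice a spin-$n/2$ matrix and has
norm $n$. Every algebraic mode therefore has
\[
\gamma\leq b(2p+4n+1)+\left[n^2(n+\alpha)(2n+\alpha+1)\right]^{1/2}~.
\]
Comparison with Eq.~(\ref{gap}) completes the proof.

{\bf Many-body QNM.--}~~Take $N\geq1$ and $\lambda>1/2$, and put
$\nu=n+\lambda(N-1)$. Let $V_\nu$ be one of the potentials
(\ref{VI})--(\ref{VIV}) with $n$ replaced by $\nu$. The same replacement is
made in Table~\ref{tab}, which fixes $\mu$, $Q$ and $e_0$. Consider
\begin{equation}
H_N=\sum_{k=1}^N\left[-\partial_{x_k}^2+V_\nu(x_k)\right]
+\frac{\lambda(\lambda-1)}{2}\sum_{k<l}
\left[\frac{1}{\sinh^2\frac{x_k-x_l}{2}}
+\frac{\epsilon}{\sinh^2\frac{x_k+x_l}{2}}\right]~. \label{HN}
\end{equation}
For family I we take $\epsilon=0$ and $x_k\in\mathbb R$. For the others we take
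$\epsilon=1$ and $x_k>0$. These are Hamiltonians of Inozemtsev type. Their
algebraic structure is known from the study of bound states \cite{GGR,ST}, and
we use the gauge factor of those works with complex parameters:
\begin{equation}
\Psi=\Delta^\lambda\,\chi(z_1,\ldots,z_N)\prod_k\mu(x_k)~,\qquad
\Delta=\prod_{k<l}|z_k-z_l|~,\qquad z_k=z(x_k)~. \label{Psi}
\end{equation}
Here $\chi$ is a symmetric polynomial of degree at most $n$ in each variable.

{\it Result 4. For each of the four families, the real Hamiltonian (\ref{HN})
preserves the space (\ref{Psi}), which has dimension $\binom{n+N}{N}$. Every
eigenfunction in this space is square integrable and has $\gamma>0$. It obeys
(i)--(iii) in each coordinate, for generic values of the others. The mean
damping of the eigenvalues, counted with multiplicity, is $N\bar\gamma(\nu)$.}

Write $P_k=P(z_k)$, $\partial_k=\partial/\partial z_k$, $z_{kl}=z_k-z_l$ and
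$S_k=\sum_{l\neq k}1/z_{kl}$. The pair potential in Eq.~(\ref{HN}) equals
$\lambda(\lambda-1)\sum_{k<l}[(P_k+P_l)/z_{kl}^2-1]$. Conjugation by
$\prod\mu$ turns each one-body term into Eq.~(\ref{h}) with $\nu$ in place of
$n$. Conjugation by $\Delta^\lambda$ replaces $\partial_k$ by
$\partial_k+\lambda S_k$. Since $P$ is a monic quadratic, its second divided
differences equal 1, and
\begin{align*}
\sum_kP_k\left(\lambda^2S_k^2+\lambda\partial_kS_k\right)
&=\lambda(\lambda-1)\sum_{k<l}\frac{P_k+P_l}{z_{kl}^2}+2\lambda^2\binom N3~,\\
\sum_kQ(z_k)S_k&=2a(N-1)\sum_kz_k+Q_1\binom N2~.
\end{align*}
So $H_N$ acts on $\chi$ as
\begin{align}
H_g={}&\sum_k\left[-P_k\partial_k^2-Q(z_k)\partial_k+2anz_k\right]
-2\lambda\sum_{k<l}\frac{P_k\partial_k-P_l\partial_l}{z_{kl}}\nonumber\\
&-Ne_0-\lambda(Q_1+\lambda-1)\binom N2-2\lambda^2\binom N3~. \label{HgN}
\end{align}
On a symmetric $\chi$, each numerator in the second sum is antisymmetric in
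$z_k,z_l$, and hence divisible by $z_{kl}$. The only term that raises the
degree in $z_k$ is $-2a(z_k^2\partial_k-nz_k)$, and it annihilates $z_k^n$.
This proves the invariance. In the elementary symmetric functions of the $z_k$,
our space consists of all polynomials of total degree at most $n$. There
(\ref{HgN}) is quadratic in the generators of $sl(N+1)$ \cite{GGR}.

An eigenpolynomial $\chi$ has degree exactly $n$ in $z_1$. Indeed, if its top
term were $z_1^\ell\chi_\ell$ with $\ell<n$, then $(H_g-E)\chi$ would contain
the uncancelled term $2a(n-\ell)z_1^{\ell+1}\chi_\ell$. In families II--IV,
$\chi$ also does not vanish identically on $z_1=1$. A lowest term
$(z_1-1)^\ell\tilde\chi$ with $\ell\geq1$ would leave
$-\ell(2\ell+2p-1)(z_1-1)^{\ell-1}\tilde\chi$, which is not zero because
$\re p>-1/2$. The boundary conditions now follow from the form of $\mu$.

To find the sign of $\gamma$ we use the current,
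\begin{equation}
j_k=\im(\bar\Psi\partial_{x_k}\Psi)=\Delta^{2\lambda}
\left[\im W(x_k)\,|\chi|^2+z'(x_k)\im(\bar\chi\partial_k\chi)\right]
\prod_l|\mu(x_l)|^2~.
\end{equation}
It is continuous and vanishes where two particles meet. Elsewhere it obeys
$\sum_k\partial_{x_k}j_k=\gamma|\Psi|^2$. Let $m(x)=|\mu|^2(1+z)^{2\nu}$. This
function behaves as a positive multiple of $1/z$ at an end of type (ii), and of
$x^{2\re p}$ at the origin. It decays faster than exponentially at an end of
type (i). So $m$ is integrable. Since $|z_{kl}|\leq(1+z_k)(1+z_l)$, we have
$|\Psi|^2\leq{\rm const}\prod_lm(x_l)$, and $\Psi$ is square integrable. The
function $m\,[\,|\im W|+|z'|/(1+z)\,]$ is bounded in all four families, so also
$|j_1|\leq{\rm const}\prod_{l\geq2}m(x_l)$.

We may therefore integrate over a cube, let it fill the whole domain, and use
dominated convergence on its faces. By symmetry,
\begin{equation}
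\gamma\int|\Psi|^2d^Nx
=N\int\left(j_1|_{\rm right}-j_1|_{\rm left}\right)dx_2\cdots dx_N~.
\end{equation}
The limit of $j_1$ is zero at an end of type (i), and at the origin when $p$ is
real. At an end of type (ii) it is $b|\chi_n|^2$ times a factor that is
positive almost everywhere, where $\chi_n$ is the coefficient of $z_1^n$. At an
absorbing wall it is $-\tau|\chi(1,z_2,\ldots,z_N)|^2$ times such a factor.
Neither polynomial vanishes identically, and each family has at least one end
of these two kinds. Hence $\gamma>0$.

Lastly we take the trace of (\ref{HgN}) in the basis of symmetrized monomials.
Only the terms that preserve the total degree contribute, and in these only
$Q_1$ and $e_0$ can be complex. The mean total degree of the basis is $Nn/2$.
The mean damping is therefore
\begin{equation}
N\im e_0+\left[\frac{Nn}{2}+\lambda\binom N2\right]\im Q_1
=N\left(\im e_0+\frac\nu2\im Q_1\right)=N\bar\gamma(\nu)~.
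\end{equation}
This proves Result~4, and with it the converse part of Result~1. As a check,
the energies tabulated in \cite{ChoHo} correspond to $N=1$ and $b=d=1/2$. Their
mean damping is $1/2$ for each $n$, to the accuracy given there.

{\bf Summary.--}~~Exactly four families of real, non-periodic, properly QES
potentials have algebraic QNMs based on $sl(2)$. Each extends to an interacting
system in $N$ dimensions based on $sl(N+1)$, in which all algebraic modes decay
and the mean damping is known in closed form. For the Cho-Ho potential, the
finite matrix gives every mode with damping below $\gamma_*$ and no other. For
family II it always gives the fundamental mode, but we have proved the complete
ordering only for sufficiently large $b$. The position of the non-algebraic
modes in families III and IV, and for $N>1$, remains open.

\end{document}
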